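\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jump}{\triangledown}
\newcommand{\ile}{\leq_\infty}
\newcommand{\ilt}{<_\infty}
\newcommand{\ieq}{\equiv_\infty}

\newtheorem*{intromain}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{lastround}[theorem]{Last Round Lemma}
\newtheorem{listing}[theorem]{Listing Lemma}

\title{Post's problem for supertasks\\ needs no priority argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamkins and Lewis proved that no real has infinite time Turing degree strictly
between $0$ and $0^\jump$, although that interval contains incomparable
semi-decidable sets of reals. We give a short proof directly from the definition
of the machines. The incomparable sets are built without priorities or injury.
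All requirements share one witness, each acts at most once, and when the
construction gets stuck, as it must, its last witness satisfies every
requirement that remains. The proof relativizes to any oracle.
\end{abstract}

\noindent
An infinite time Turing machine, or supertask machine, is a Turing machine that
keeps running through the transfinite ordinals. Its halting problem $0^\jump$ is
semi-decidable but not decidable \cite{HL00}, and one may ask, following Post,
whether any degree lies between $0$ and $0^\jump$. Hamkins and Lewis \cite{HL02}
found that the answer depends on the type of object allowed.

\begin{intromain}[Hamkins--Lewis]\leavevmode
\begin{enumerate}
\item No real $z$ satisfies $0\ilt z\ilt 0^\jump$.
\item There are countable semi-decidable sets of reals $A$ and $B$, both
strictly between $0$ and $0^\jump$, neither of which computes the other.
\end{enumerate}
\end{intromain}

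The difficulty lies in the second statement. Its proof in \cite{HL02} is a
finite injury argument in the style of Friedberg \cite{Fri} and Muchnik
\cite{Muc}, run along the clockable ordinals. It needs a Reflection Lemma, which
brings oracle computations down to clockable stages, and a Boundedness Lemma,
which supplies unused witnesses. The latter rests on Welch's theorem
\cite{Wel00} that clockable ordinals are writable, and thereby on the theory of
the eventually and accidentally writable ordinals. The survey \cite{Ham}
describes the same proof, and Hegeman \cite{Heg} has carried the priority method
further in this setting. We know of no earlier proof that avoids it.

We keep two ideas of Hamkins and Lewis: witnesses should avoid earlier oracle
queries, and the construction goes on computing after the finished sets are on
its tape. What is new is to offer the \emph{same} witness to all the
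requirements that have not yet acted, and to wait, with no time limit, until one
of them can use it. There are only countably many requirements, so some wait is
endless, and this very fact satisfies all those still waiting. Priorities,
injury and reflection then have no role. To find the witnesses we need only list
the snapshots of a halting computation, which we do directly from the limit
rule, without Welch's theorem or any coding of ordinals. The first statement
already has a short proof in \cite{HL02}. We include a compact version of it,
for which we claim no novelty.

\section{The machines and their snapshots}

We use the model of \cite{HL00}. A \emph{real} is an element of $\R=2^\omega$,
identified when convenient with a subset of $\omega$. A machine has finitely
many tapes of length $\omega$ and takes ordinary Turing steps at successor
stages. At a limit stage it is in a fixed \emph{limit} state with its head at
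the left end, and a cell holds $1$ exactly when it held $1$ at unboundedly many
earlier stages. With an oracle $X\subseteq\R$, the machine may ask whether the
real on its oracle tape belongs to $X$; we call that real a \emph{query}. A real
used as an oracle is simply supplied on an extra tape. The \emph{snapshot} at a
stage consists of the state, the head position and the contents of all tapes.
Given the program and the oracle, a snapshot determines the rest of the
computation.

The output of program $p$ with oracle $X$ and input $x$, if it halts, is
$\varphi_p^X(x)$. Reals of the form $\varphi_p^X(0)$ are \emph{$X$-writable},
and the domains of the functions $\varphi_p^X$ are \emph{$X$-semi-decidable}; we
omit $X$ when there is no oracle. The relation $Y\ile X$ holds when some
$\varphi_p^X$ is the characteristic function of $Y$. For a real $z$, the
relation $z\ile X$ amounts to $z$ being $X$-writable. The join $X\oplus Y$ gives
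access to both oracles. Finally, $h^X=\{p\mid\varphi_p^X(0)\text{ halts}\}$, the
jump of $X$ is $X^\jump=X\oplus h^X$, and $0^\jump=h$.

Only routine programming is taken for granted. A \emph{list} is a real coding a
sequence of at most $\omega$ reals, possibly with repetitions. A machine can
copy and compare reals, and can apply a halting subroutine to each entry of a
list. In particular, a list of the members of a set can stand in for an oracle
for that set. A machine can simulate a computation from any snapshot, pausing at
each simulated stage to run a subroutine. It can also simulate $\omega$ many
computations in lockstep; when we wait for the first of them to do something,
ties go to the least index.

Our two main algorithms work in \emph{rounds}. Such an algorithm keeps a
\emph{record}, an initially blank part of the tape in which a $1$ is never
erased. Each round begins by flashing a flag on and off and clearing the scratch
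space. At a limit stage the flag is on precisely when that stage is a limit of
rounds. The record then holds everything entered so far, and the machine begins
the next round.

\begin{lastround}\label{last}
If every completed round adds a new $1$ to the record, then there is a last
round, during which the machine either halts or runs forever.
\end{lastround}

\begin{proof}
Otherwise $\omega_1$ many rounds would be completed, but the record has only
countably many cells.
\end{proof}

The next statement is a weak form of Welch's Normal Form Theorem \cite{Wel09}.
Our proof makes effective the cofinality argument by which halting computations
are shown to be countable \cite[Theorem~1.1]{HL00}. Lubarsky \cite{Lub} uses a
similar repeated subdivision between pairs of snapshots in his analysis of
looping computations.

\begin{listing}\label{list}
There is a program which, given any oracle $X$ and any $p$ and $x$ such that
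$\varphi_p^X(x)$ halts, outputs a list of all the snapshots of that computation.
Hence it can also list all the queries.
\end{listing}

\begin{proof}
Let $s_\xi$ be the snapshot at stage $\xi$, and let $s_\theta$ be the halting
snapshot. For $\alpha<\beta\leq\theta$, call $[\alpha,\beta]$ a \emph{segment}
if $s_\beta$ does not occur at any stage strictly between $\alpha$ and $\beta$.
Its \emph{length} is the order type of $[\alpha,\beta)$, and its \emph{name} is
the pair $(s_\alpha,s_\beta)$. From the name a machine can replay the segment,
by starting at $s_\alpha$ and running until it next sees $s_\beta$. We show how
to cut any segment of length greater than $1$ into consecutive shorter segments,
computing the list of their names from its name.

Suppose that $\beta=\delta+1$. The machine detects this case, and finds
$s_\delta$, by looking in the replay for a snapshot that leads to $s_\beta$ in
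one step. Cut at $\delta$. The piece $[\alpha,\delta]$ is a segment, since an
occurrence of $s_\delta$ strictly inside it would be followed by too early an
occurrence of $s_\beta$. The other piece has length $1$.

Suppose that $\beta$ is a limit. Fix a recursive sequence $c_0,c_1,\ldots$ in
which every tape cell occurs infinitely often. Call a stage
$\xi\in(\alpha,\beta)$ \emph{$k$-good} if
\[
c_k\text{ holds $1$ at both $\xi$ and $\beta$,}\qquad\text{or}\qquad
c_k\text{ holds $0$ throughout }[\xi,\beta].
\]
By the limit rule, the $k$-good stages are unbounded in $\beta$. Let
$\alpha_0=\alpha$, and let $\alpha_{k+1}$ be the first $k$-good stage after
$\alpha_k$. Whether $\xi$ is $k$-good can be decided from $k$, $s_\xi$ and
$s_\beta$ alone, by replaying $[\xi,\beta]$. So the machine can find the
snapshots $s_{\alpha_k}$ one after another. Moreover $[\alpha_k,\alpha_{k+1}]$
is a segment, since a stage strictly inside it with snapshot $s_{\alpha_{k+1}}$
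would also be $k$-good.

Now let $\delta=\sup_k\alpha_k\leq\beta$. A cell holding $1$ at $\beta$ holds
$1$ at infinitely many $\alpha_k$, and hence at $\delta$. A cell holding $0$ at
$\beta$ holds $0$ throughout some $[\alpha_k,\beta]$, and hence at $\delta$.
Both stages are limits, so $s_\delta=s_\beta$, and therefore $\delta=\beta$ by
the definition of a segment. Thus the pieces $[\alpha_k,\alpha_{k+1}]$ cover
$[\alpha,\beta)$. Each is shorter than $[\alpha,\beta]$, as it ends before
$\beta$.

The program first runs the computation to obtain the name of $[0,\theta]$, which
is a segment because only $s_\theta$ is in the halt state. It cuts this segment,
then cuts all the pieces, and so on for $\omega$ generations, leaving segments
of length $1$ alone and storing each generation of names in a list of its own.
It then outputs all the snapshots occurring in these names. None is missed: by
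induction on length, every stage in a segment is an endpoint of that segment or
of one obtained from it by finitely many generations of cutting.
\end{proof}

\section{The negative solution for reals}

Here is the argument of \cite{HL02} for the first statement, arranged in rounds.

\begin{main}\label{neg}
If $z$ is a real and $z\ile 0^\jump$, then $z\ieq 0$ or $z\ieq 0^\jump$.
\end{main}

\begin{proof}
Well-order $h$ by halting time, breaking ties by index. Every proper initial
segment of $h$ is writable, since the predecessors of $q\in h$ are found by
simulating all programs on input $0$ until $q$ halts.

Fix $p$ with $\varphi_p^h(0)=z$. With oracle $z$ we work in rounds, the record
being an initial segment $a$ of $h$. In each round, simulate $\varphi_p^a(0)$ in
lockstep with all the $\varphi_q(0)$ for $q\notin a$, until either the former
outputs $z$ or one of the latter halts. In the first case, halt with output $a$.
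Otherwise we have found the next element of $h$; add it to $a$ and end the
round.

No round runs forever, since $h$ has a next element if $a\neq h$, and
$\varphi_p^a(0)=z$ if $a=h$. By Lemma~\ref{last}, the algorithm halts. Its
output $a$ satisfies $a\ile z$ and $z=\varphi_p^a(0)$. So $z\ieq a$, and $a$ is
either writable or equal to $h$.
\end{proof}

\begin{theorem}
Whatever the oracle $C$, no real $z$ satisfies
$C\ilt C\oplus z\ilt C^\jump$.
\end{theorem}

\begin{proof}
If $z\ile C\oplus h^C$, repeat the preceding proof with $h^C$ in place of $h$,
giving every machine access to $C$. It yields $C\oplus z\ieq C\oplus a$, where
$a$ is either $C$-writable or equal to $h^C$.
\end{proof}

\section{The positive solution without priorities}

\begin{main}\label{pos}
There are semi-decidable sets $A$ and $B$ of writable reals such that
$A\not\ile B$ and $B\not\ile A$, and both lie strictly between $0$ and
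$0^\jump$.
\end{main}

\begin{proof}
Identifying sets with their characteristic functions, we must meet the usual
requirements
\[
R_p:\ \varphi_p^B\neq A,\qquad\qquad S_p:\ \varphi_p^A\neq B.
\]
We work in rounds. The record has one row for each requirement. The row is blank
until that requirement \emph{acts}, when it receives a mark, a witness and a
list of queries. Let $A$ be the set of witnesses ever entered for the $R_p$, and
$B$ the set of those entered for the $S_p$. Write $A'$ and $B'$ for the parts of
these sets in the record at the start of a given round. The round has three
steps.
\begin{enumerate}
\item View the witnesses and queries in the record as one list
$y_0,y_1,\ldots$, reading blank entries as $0$. Define the real $x$ by
$x(n)=1-y_n(n)$, so that $x$ differs from all of them.
\item Simulate in lockstep $\varphi_p^{B'}(x)$ for every $R_p$ that has not
acted, and $\varphi_p^{A'}(x)$ for every $S_p$ that has not acted. Wait until
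one of these computations halts with output $0$.
\item The corresponding requirement now acts. List the queries of its
computation by Lemma~\ref{list}, mark its row, and enter there the witness $x$
and this list.
\end{enumerate}
Each completed round marks a new row, so by Lemma~\ref{last} there is a last
round. Steps 1 and 3 always finish, so that round waits forever in step 2. In it
we have $A'=A$ and $B'=B$, and the real $x^*$ chosen in step 1 belongs to
neither set.

Suppose that $R_p$ acts, in a round with witness $x$ and oracle $B'$. Every
element of $B\setminus B'$ is chosen in a later round, and so differs from all
the queries of $\varphi_p^{B'}(x)$. The computation with oracle $B$ is therefore
the same, step for step. Thus $\varphi_p^B(x)=0$, although $x\in A$.

Suppose that $R_p$ never acts. Then $\varphi_p^B(x^*)$ is among the computations
simulated in the last round. So it does not halt with output $0$, although
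$x^*\notin A$.

In either case $R_p$ is met, and by symmetry so is $S_p$. Hence $A$ and $B$ are
incomparable.

To semi-decide either set, run the construction and halt when the input is
entered into that set. Each element is writable, by the program that runs the
construction until the relevant requirement acts and then outputs its witness.
Whether a given requirement ever acts is, uniformly, a halting question on input
$0$. So with oracle $0^\jump$ we can write down the set of requirements that
ever act, and run the construction until a round begins with all of them marked.
The record then lists $A$ and $B$ in full, whence $A,B\ile 0^\jump$. Finally,
neither set is decidable or computes $0^\jump$, for it would then be comparable
with the other.
\end{proof}

The same construction gives the relativized theorem of \cite{HL02}, and it
handles infinitely many sets as easily as two.

\begin{theorem}
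For any oracle $C$ there are $C$-semi-decidable sets $A_0,A_1,\ldots$ of
$C$-writable reals such that for every $i$,
\[
A_i\not\ile C\oplus\bigoplus_{j\neq i}A_j
\qquad\text{and}\qquad
C\ilt C\oplus A_i\ilt C^\jump.
\]
\end{theorem}

\begin{proof}
Run the construction with oracle $C$ and one row for each pair $(p,i)$. In step
2 this row simulates program $p$ on $x$ with oracle
$C\oplus\bigoplus_{j\neq i}A'_j$, which is available from $C$ and the record. If
it acts, it puts $x$ into $A_i$ and records every real whose membership in some
$A'_j$ was queried. This is possible because Lemma~\ref{list} holds for all
oracles. The answers from $C$ never change, and later witnesses avoid the
recorded reals, so a row that acts keeps its output $0$ at a member of $A_i$. A
row that never acts fails to give output $0$ at $x^*\notin A_i$. This proves the
first displayed assertion. The rest is the last paragraph of the preceding
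proof, with every machine given access to $C$ and with $h^C$ answering the
halting questions.
\end{proof}

The argument has no counterpart for ordinary Turing machines, where $\omega$ many
completed rounds use up all the available time and there need be no last round.
A supertask machine outlasts its requirements. It would be interesting to know
which other priority constructions in the supertask degrees, such as those of
\cite{Heg}, can be replaced in the same way.

\end{document}
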